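\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\uent}{\overline{\mathrm{ent}}}
\newcommand{\lent}{\underline{\mathrm{ent}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\title{Slow entropy of constructions with one movable spacer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee, Kunde and Wei proved that an ergodic system of rank two can have
infinite lower slow entropy in any prescribed subexponential scale. We give a
short proof by an explicit construction. It rests on one counting estimate for
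concatenations of the words $w0$ and $0w$, and needs neither a probabilistic
selection of words nor an induction on Hamming distances. The same estimate
yields their flexibility theorems for the polynomial slow entropy of rigid
transformations and of transformations with a good cyclic approximation.
\end{abstract}

\section{Introduction}

Since the work of Kolmogorov and Sinai, the exponential growth rate of the
number of typical orbit segments has been a basic invariant of
measure-preserving transformations. To tell apart systems for which this rate
vanishes, A.~Katok and J.-P.~Thouvenot \cite{KT} and S.~Ferenczi \cite{Fe}
counted the Hamming balls needed to cover most of the space and compared the
count with slower scales. The resulting invariant is \emph{slow entropy}; see
\cite{KKW} for a survey.

In rank one the count is at most linear along a sequence of times (see
\cite[Proposition 5]{Fe} and \cite[Proposition 1.3]{Kan}). Question 6.2.1 of
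\cite{KKW} asks what happens in finite rank. S.~Banerjee, P.~Kunde and D.~Wei
showed that no bound of this kind survives in rank two. Our main purpose is to
give a simple proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BKW}}]\label{thm:main}
Let $a_N(t)$ be a scale such that $\frac1N\log a_N(t)\to0$ for every $t>0$.
Then some ergodic transformation $T$ of rank two, acting on a finite interval
$X\subset[0,\infty)$ and preserving its normalized Lebesgue measure, satisfies
\[
\lent_{a_N(t)}(T)=+\infty .
\]
\end{theorem}

The only earlier proof that we know is the one in
\cite[Sections 3 and 6.2]{BKW}. It makes a growing alphabet of blocks out of
staircases of spacers. It then selects words in this alphabet by large
deviation estimates, so that they stay apart under shifts and on substrings of
three ranges of lengths. Finally it carries four Hamming separation
inequalities through a simultaneous induction.

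We replace these steps by one observation. Code orbits by a set $P$ with
$P\cap TP=\emptyset$, and let $w$ be the name of a tower. A spacer placed above
or below the tower gives the name $w0$ or $0w$. These two words never have a
$1$ in the same place. So they are a definite distance apart whenever the tower
contains a definite share of $P$, however it was built. Listing all their
concatenations of a given length forces exponential growth of the covering
numbers on a range of times. The start of this range is determined by the
height of the tower, and its end is as late as we please. Treating two towers
in turn, we make consecutive ranges overlap.

Several ingredients are known. The scheme of two towers of very different
heights, which exchange mass and produce overlapping ranges of times, is that
of \cite{BKW}. The closest relative of our counting lemma is due to T.~Adams
\cite[Sections 2 and 4]{Ad}, who counts concatenations of two separated words
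at a fixed phase to obtain large upper slow entropy. Moving a block within a
slot of fixed length is the device of D.~Ornstein's random construction
\cite{Or}, and S.~Takeda \cite{Ta} has used random spacers of length $0$ or $1$
for sequence entropy. Listing all words instead of choosing them at random goes
back to Champernowne \cite{Ch}; de Bruijn sequences play this role for word
complexity in \cite[Section 4]{DDMP}.

Applied to a single tower, the same lemma gives the other four theorems stated
in the introduction of \cite{BKW}. They were obtained there by the
Anosov--Katok method.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{BKW}}]\label{thm:cyclic}
Among Lebesgue measure preserving transformations with a good cyclic
approximation, $\uent_{N^t}$ takes every value in $[0,\infty]$ and
$\lent_{N^t}$ takes every value in $[0,1]$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{BKW}}]\label{thm:rigid}
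Among ergodic rigid Lebesgue measure preserving transformations, each of
$\uent_{N^t}$ and $\lent_{N^t}$ takes every value in $[0,\infty]$.
\end{theorem}

The infinite values in these two theorems also have versions for general
subexponential scales \cite{Ad,BKW}, which we do not treat.

\paragraph{Plan of the paper:}
Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:count}
contains the counting lemma. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:rank}, using only that lemma and Lemma~\ref{lem:rankone}.
Sections~\ref{sec:cyclic} and~\ref{sec:rigid} prove Theorems~\ref{thm:cyclic}
and~\ref{thm:rigid} and play no part in the proof of the main theorem.

\section{Definitions and Preliminaries}\label{sec:prelim}

Throughout, $T$ is an invertible measure-preserving transformation of a
nonatomic standard probability space $(X,\mu)$. Partitions are finite and
labelled. Logarithms are in base $2$, and $\lambda$ is Lebesgue measure.

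\subsection{Measure-theoretic slow entropy}

The \emph{$N$-name} of $x$ for a partition $\cP$ is the word formed by the
labels of $x,Tx,\dots,T^{N-1}x$. Let $d_N(x,y)$ be the proportion of places in
which the $N$-names of $x$ and $y$ differ. An \emph{$(N,\eps)$-ball} is a set
$\{y:d_N(x,y)<\eps\}$. We write $S_\cP(T,N,\eps)$ for the least number of such
balls whose union has measure greater than $1-\eps$. This number can only grow
as $\eps$ decreases.

\begin{definition}[\cite{KT}]
A \emph{scale} is a family of positive numbers $a_N(t)$, $N\in\mathbb N$,
$t>0$, which increases to infinity in $N$ and is nondecreasing in $t$. The
\emph{lower slow entropy} of $T$ is
\[
\lent_{a_N(t)}(T)=\sup_{\cP}\ \sup_{\eps>0}\ \sup\Bigl\{t>0:
\liminf_{N\to\infty}\frac{S_\cP(T,N,\eps)}{a_N(t)}>0\Bigr\},
\]
where $\sup\emptyset=0$. With $\limsup$ instead of $\liminf$ we get the
\emph{upper slow entropy} $\uent_{a_N(t)}(T)$.
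\end{definition}

\subsection{Finite rank systems}

A \emph{tower} of height $h$ is a sequence of disjoint sets
$F,TF,\dots,T^{h-1}F$, called its levels. We use the same letter for a tower
and for the union of its levels.

\begin{definition}[see \cite{FeRank}]\label{def:rank}
We say that $T$ has \emph{rank at most $r$} if every partition can be changed
on a set of arbitrarily small measure so that, for some $r$ disjoint towers,
the label is constant on each level and on the complement of the towers. The
\emph{rank} of $T$ is the least such $r$.
\end{definition}

The following bound of Ferenczi and Kanigowski will show that our example is
not of rank one. We include its short proof.

\begin{lemma}\label{lem:rankone}
If $T$ has rank one, then $\liminf_N S_\cP(T,N,\eps)/N<\infty$ for every $\cP$
and $0<\eps<1$.
\end{lemma}

\begin{proof}
Let $0<\eta<\eps^2/8$. Apply Definition~\ref{def:rank}, with error less than
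$\eta$, to a refinement of $\cP$ whose atoms have measure less than $\eta$. We
get a tower whose levels and complement each have measure less than $2\eta$, so
its height $h$ tends to infinity as $\eta\to0$. We also get a partition $\cP'$
which is constant on the levels and differs from $\cP$ on a set of measure less
than $\eta$.

Put $N=\lfloor\eps h/4\rfloor$. Discard the complement of the tower, its top
$N$ levels, and the points whose $N$-names for $\cP$ and $\cP'$ differ in at
least $\eps N/2$ places. Each of these three sets has measure at most $\eps/4$,
the last by Markov's inequality. Two remaining points of the same level are at
distance less than $\eps$. Hence $S_\cP(T,N,\eps)\le h$.
\end{proof}

Our examples are made by cutting and stacking. The levels of a tower are then
intervals of a common length, its \emph{width}, and $T$ translates each level
onto the next. A \emph{spacer} is a new level, always taken immediately to the
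right of the part of the line already used.

Suppose that there are $r$ towers at each stage, that their widths tend to
zero, and that their union increases to a finite interval $X$. Then $T$ and
$T^{-1}$ are defined almost everywhere on $X$ and preserve
$\mu=\lambda/\lambda(X)$. For $f\in L^1$, let $f_n$ be the average of $f$ on
each level of stage $n$, and zero outside the towers. Then
\begin{equation}\label{eq:avg}
f_n\to f\quad\text{in }L^1,
\end{equation}
since this holds for uniformly continuous $f$ and averaging is a contraction.
In particular $T$ has rank at most $r$.

\subsection{Cyclic approximation and rigidity}

A \emph{good cyclic approximation} of $T$ (see \cite{Katok}) is a sequence of
partitions $\{c_i:i\in\mathbb Z/q_n\mathbb Z\}$ of $X$ into sets of equal
measure, converging to the partition into points, such that
$\sum_i\mu(Tc_i\triangle c_{i+1})=o(1/q_n)$. We call $T$ \emph{rigid} if, along
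some sequence $t_n\to\infty$, we have $f\circ T^{t_n}\to f$ in $L^2$ for all
$f\in L^2$.

\section{A counting method}\label{sec:count}

\begin{definition}
Let $C$ be a tower of height $m-1\ge1$ and width $\delta$, and let $K\ge1$. Cut
$C$ into $K2^K$ columns of equal width. A column with one spacer added above it
is a \emph{block of type $0$}, and a column with one spacer added below it is a
\emph{block of type $1$}. For each $\omega\in\{0,1\}^K$, turn $K$ of the
columns into blocks of types $\omega_1,\dots,\omega_K$ and stack them in this
order to form a \emph{segment}. Stack the $2^K$ segments in any order. The
resulting tower $C^*$ is the \emph{$K$-shuffle} of $C$.
\end{definition}

Thus $C^*$ has height $K2^Km$ and width $\delta/(K2^K)$, and the new spacers
have total length $\delta$.

Put $H(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$. For $0<\rho\le\frac12$ and
$i\le\rho k$ we have $\rho^i(1-\rho)^{k-i}\ge2^{-H(\rho)k}$, so the binomial
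theorem gives the familiar bound
\begin{equation}\label{eq:binom}
\sum_{i\le\rho k}\binom ki\le2^{H(\rho)k}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $T$ act on an interval $X$ with $\lambda(X)\le9$, and suppose that the
$K$-shuffle $C^*$ is a tower of $T$. Let $\cP=\{P,X\setminus P\}$, where
$P\cap TP=\emptyset$ and $P\cap C^*$ is a union of levels of $C$ of total
length at least $1$. Let $0<\rho\le\frac14$ and $4m\le N\le(1-\rho)Km$. Then
there is a set $G$ with $\mu(G)\ge\rho/9$ such that every $(N,\rho/18)$-ball
$U$ satisfies
\begin{equation}\label{eq:ball}
\mu(U\cap G)\le2^{-(1-H(\rho))(N/m-2)}\,\mu(G).
\end{equation}
In particular,
\begin{equation}\label{eq:count}
S_\cP\bigl(T,N,\tfrac1{72}\bigr)\ge\tfrac12\,2^{N/(16m)}
\qquad\text{whenever }4m\le N\le K.
\end{equation}
\end{lemma}

\begin{proof}
Give $P$ the label $1$ and its complement the label $0$. Let $w$ be the word
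read along $C$, so that the two types of blocks read $w0$ and $0w$. Since
$m\delta=\lambda(C^*)\le9$, the word $w$ contains at least $1/\delta\ge m/9$
ones. No two of them are adjacent. Hence $w0$ and $0w$ differ in at least
$2m/9$ places.

Number the levels of each segment from $0$. For $0\le j\le Km-N$ let $G_j$ be
the union of the $j$-th levels of all segments, and let $G=\bigcup_jG_j$. Then
$\mu(G)\ge\rho\,\mu(C^*)\ge\rho/9$.

Fix $j$. The $N$-name of a point of $G_j$ is read inside its segment. It
contains $k\ge N/m-2\ge N/(2m)$ complete blocks, in positions that depend only
on $j$. Every $\omega$ occurs in exactly one segment, so the sequence of types
of these blocks is uniformly distributed on $\{0,1\}^k$ as the point ranges
over $G_j$.

In each of the $k$ positions, choose the type whose word is closer to the
corresponding piece of the name of the center of $U$, breaking ties
arbitrarily. This defines $\tau\in\{0,1\}^k$. By the triangle inequality, a
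block of the other type has at least $m/9$ mismatches with the center. A point
of $U\cap G_j$ has fewer than $\rho N/18\le\rho km/9$ mismatches in all, so its
sequence of types differs from $\tau$ in fewer than $\rho k$ places. By
\eqref{eq:binom},
\[
\mu(U\cap G_j)\le2^{-(1-H(\rho))k}\mu(G_j).
\]
Using $k\ge N/m-2$ and summing over $j$, we get \eqref{eq:ball}.

For \eqref{eq:count} take $\rho=\frac14$, and note that $K\le\frac34Km$. Since
$1-H(\frac14)>\frac18$, each $(N,\frac1{72})$-ball contains a proportion at
most $2^{-N/(16m)}$ of $G$. Since $\mu(G)\ge\frac1{36}$, a union of balls of
measure greater than $1-\frac1{72}$ contains at least half of $G$.
\end{proof}

\section{Slow entropy of finite rank systems}\label{sec:rank}

\subsection{Construction and ergodicity}

Fix a scale as in Theorem~\ref{thm:main}. At stage $n$ we have two towers $A_n$
and $B_n$. Let $m_n-1$ be the height of $A_n$. As soon as $A_n$ is known, we
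use the subexponential growth of the scale to choose an integer
$L_n\ge4m_n+n$ such that
\begin{equation}\label{eq:L}
2^{N/(16m_n)}\ge\max\{a_N(n),N^2\}\qquad\text{for all }N\ge L_n.
\end{equation}

The towers $A_1$ and $B_1$ have height $2$ and widths $1$ and $2$, and together
they fill $[0,6)$. Let $P$ be the union of their bases, so that
$P\cap TP=\emptyset$. Given $A_n$ and $B_n$, with widths that are integer
powers of $2$, we proceed as follows.

\begin{enumerate}[label=(\roman*)]
\item Cut $B_n$ into two columns of equal width, and let $A_{n+1}$ be the left
one. This determines $L_{n+1}$.
\item Choose a power of two $K_n\ge L_{n+1}$ so large that the $K_n$-shuffle
$A_n^*$ is no wider than $A_{n+1}$.
\item Cut the right column of $B_n$ into columns of the same width as $A_n^*$,
and stack them on top of $A_n^*$. The result is $B_{n+1}$.
\end{enumerate}

All widths remain powers of $2$, which makes step (iii) possible. By induction,
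$P$ is a union of levels at every stage, and
\begin{equation}\label{eq:mass}
\lambda(P\cap A_n)=1,\qquad\lambda(P\cap B_n)=2.
\end{equation}
The widths $\delta_n$ of $A_n$ satisfy $\delta_1=\delta_2=1$ and
$2\delta_{n+2}\le\delta_{n+1}$, because $2\delta_{n+2}$ is the width of
$B_{n+1}$ and of $A_n^*$. So the widths tend to zero, and the spacers have
total length $\sum_n\delta_n\le3$. We obtain a transformation $T$ of rank at
most two of an interval $X\subset[0,9)$.

\begin{lemma}\label{lem:erg}
The transformation $T$ is ergodic.
\end{lemma}

\begin{proof}
Let $f\in L^1(\lambda)$ be invariant, and let $f_n$ be as in \eqref{eq:avg}. By
invariance, $f_n$ equals a constant $\alpha_n$ on $A_n$ and a constant
$\beta_n$ on $B_n$. The tower $B_{n+1}$ contains $A_n$ and half of $B_n$, and
both have measure at least $1$ by \eqref{eq:mass}. Therefore
\[
|\alpha_n-\beta_n|\le|\alpha_n-\beta_{n+1}|+|\beta_n-\beta_{n+1}|
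\le\|f_n-f_{n+1}\|_{L^1(\lambda)}\to0 .
\]
So $f$ is an $L^1$-limit of constants, and is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\cP=\{P,X\setminus P\}$. By \eqref{eq:mass}, Lemma~\ref{lem:count} applies
to every $A_n^*$. Given $N\ge L_1$, let $n$ be the largest index with
$L_n\le N$. Then $4m_n\le N<L_{n+1}\le K_n$, so \eqref{eq:count} and
\eqref{eq:L} give
\[
S_\cP\bigl(T,N,\tfrac1{72}\bigr)\ge\tfrac12\max\{a_N(n),N^2\}.
\]
The index $n$ tends to infinity with $N$. Hence, for every $t>0$, the left side
is at least $\frac12a_N(t)$ for all large $N$, and
$\lent_{a_N(t)}(T)=+\infty$. By Lemma~\ref{lem:rankone}, the lower bound
$\frac12N^2$ rules out rank one. So $T$ has rank exactly two, and it is ergodic
by Lemma~\ref{lem:erg}. \qed

\section{Slow entropy for good cyclic approximations}\label{sec:cyclic}

\subsection{Construction and ergodic properties}

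We now use a single tower. Let $C_1$ have height $2$, width $1$ and base $P$,
and fill $[0,2)$. Given $C_n$, of height $h_n$ and width $\delta_n$, choose an
integer $l_n\ge1$. Cut $C_n$ into $l_n$ equal columns and stack them to get a
tower $D_n$. Let $C_{n+1}$ be the $K_n$-shuffle of $D_n$, where now
\[
K_n=\lceil\log h_n\rceil^2,\qquad m_n=l_nh_n+1,\qquad h_{n+1}=K_n2^{K_n}m_n .
\]
We always take $l_n\to\infty$. Note that $h_n\ge2^n$ and
\begin{equation}\label{eq:growth}
\log h_n=o(K_n),\qquad\log K_n=o(\log m_n).
\end{equation}
The spacers of stage $n$ have total length $\delta_n/l_n$, and this number at
least halves at each stage. So we obtain a transformation $T$ of an interval
$X$ with $\lambda(X)\le4$ and $\mu(X\setminus C_n)\le2/(l_nh_n)$.

\begin{lemma}\label{lem:cyclic}
The transformation $T$ has a good cyclic approximation, is rigid along $(h_n)$,
and is weakly mixing.
\end{lemma}

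\begin{proof}
Add to each level of $C_n$ an equal share of $X\setminus C_n$. These partitions
converge to the partition into points by \eqref{eq:avg}. A point is sent to the
cyclically next atom unless it lies outside $C_n$ or in the top level of $D_n$.
Hence $\sum_i\mu(Tc_i\triangle c_{i+1})\le6/(l_nh_n)=o(1/h_n)$.

The map $T^{h_n}$ sends all but a proportion $1/l_n$ of each level of $C_n$
into that level. With \eqref{eq:avg} this gives rigidity. An invariant function
has the same average on all levels of $C_n$, so \eqref{eq:avg} also gives
ergodicity.

Finally let $f\circ T=\zeta f$ with $|f|=1$. For $i\in\{0,1\}$ let $E_{n,i}$ be
the set of points of $D_n$ whose block in $C_{n+1}$ has type $0$ and is
followed, in the same segment, by a block of type $i$. Then
$\mu(E_{n,i})\to\frac14$, and $T^{m_n+i}$ returns each point of $E_{n,i}$ to
its level of $C_n$. Thus
\[
|\zeta^{m_n+i}-1|\,\mu(E_{n,i})\le2\|f-f_n\|_{L^1(\mu)}\to0
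\]
for both values of $i$, which forces $\zeta=1$.
\end{proof}

\subsection{Computation of the slow entropy}

In the scale $N^t$, the upper and lower slow entropies are the suprema over
$\cP$ and $\eps$ of the $\limsup$ and the $\liminf$ of
$\log S_\cP(T,N,\eps)/\log N$. By \cite[Proposition 1]{KT}, it suffices to let
$\cP$ run through an increasing sequence of partitions that generates the
$\sigma$-algebra. We also need the known fact that covering numbers are almost
monotone in time (compare \cite{Ve}).

\begin{lemma}\label{lem:mono}
For every system, every $\cP$ and all $N'\ge N$, we have
$S_\cP(T,N',\eps^2/5)\ge S_\cP(T,N,\eps)$.
\end{lemma}

\begin{proof}
Take a minimal cover by $(N',\eps^2/5)$-balls, and let $c(x)$ be a center
nearest to $x$. Then $\int d_{N'}(x,c(x))\,d\mu\le2\eps^2/5$. At least half of
$[0,N')$ is tiled by disjoint intervals of length $N$. For one of them, say
$[j,j+N)$, we therefore have $\int d_N(T^jx,T^jc(x))\,d\mu\le4\eps^2/5$. By
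Markov's inequality and invariance of $\mu$, the $(N,\eps)$-balls around the
$T^j$-images of the centers cover a set of measure greater than $1-\eps$.
\end{proof}

\begin{proposition}\label{prop:formula}
For every $d\ge1$, the Cartesian power $T^{\times d}$ satisfies
\[
\uent_{N^t}(T^{\times d})=d\,\limsup_{n\to\infty}\frac{K_n}{\log m_n},\qquad
\lent_{N^t}(T^{\times d})=d\,\liminf_{n\to\infty}\frac{K_n}{\log m_{n+1}}.
\]
\end{proposition}

\begin{proof}
\emph{Lower bounds.} Let $\cP=\{P,X\setminus P\}$ and $0<\rho\le\frac14$. Put
$\eps=(\rho/18)^d$ and $N_n=\lfloor(1-\rho)K_nm_n\rfloor$. For large $n$,
Lemma~\ref{lem:count} applies to $D_n^*$ and $N_n$, and gives a set $G$ such
that $G^d$ has measure at least $2\eps$. An $(N_n,\eps)$-ball for the product
partition $\cP^d$ lies in a product of $(N_n,\rho/18)$-balls, and a cover
contains at least half of $G^d$. By \eqref{eq:ball} and Lemma~\ref{lem:mono},
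\[
\log S_{\cP^d}(T^{\times d},N,\eps^2/5)\ge
d\,(1-H(\rho))\bigl((1-\rho)K_n-3\bigr)-1\qquad\text{for all }N\ge N_n .
\]
By \eqref{eq:growth}, $\log N_n\sim\log m_n$. Take $N=N_n$ for the upper slow
entropy and $N_n\le N<N_{n+1}$ for the lower one, and then let $\rho\to0$.

\emph{Upper bounds.} Let $\cQ$ consist of the levels of some $C_r$ and the set
$X\setminus C_r$, which we label $s$. Fix $0<\eta<\frac14$, let $n\ge r$ be
large, and suppose that
\begin{equation}\label{eq:range}
\eta m_n\le N\le\eta m_{n+1}.
\end{equation}
If $v$ is the word read along $C_n$, then the word read along $C_{n+1}$ is a
concatenation of blocks $v^{l_n}s$ and $sv^{l_n}$. Let $y$ be its infinite
periodic repetition. The points of $D_{n+1}$ below its top $N$ levels have
measure at least $1-2\eta$, and their $N$-names have the form $y[j,j+N)$ with
$0\le j<h_{n+1}$.

Put $J=\lfloor\eta^2l_n\rfloor$, and let $p$ be a multiple of $h_n$ with
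$0\le p<Jh_n$. Each block contains at most $p+1\le\eta^2m_n$ indices $i$ with
$y_i\ne y_{i+p}$. An interval of length $N$ meets at most
$N/m_n+2\le3N/(\eta m_n)$ blocks. So the names starting at $j$ and at $j+p$ are
at distance at most $3\eta$.

Split $[0,h_{n+1})$ into intervals of length $Jh_n$, the last possibly shorter,
and split each interval into residue classes modulo $h_n$. The points that
correspond to one class lie in one $(N,4\eta)$-ball. Using \eqref{eq:growth},
we get
\[
S_\cQ(T,N,4\eta)\le h_{n+1}/J+h_n=O_\eta\bigl(h_nK_n2^{K_n}\bigr)
=2^{(1+o(1))K_n}.
\]
Taking products of balls gives
$S_{\cQ^d}(T^{\times d},N,4d\eta)\le2^{(d+o(1))K_n}$ in the range
\eqref{eq:range}. These ranges contain all large $N$, which bounds the
$\limsup$. The times $N=\lfloor\eta m_{n+1}\rfloor$ bound the $\liminf$. This
finishes the proof, since $\eta$ is arbitrarily small and the partitions
$\cQ^d$ increase with $r$ and generate.
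\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyclic}}

By Lemma~\ref{lem:cyclic} and Proposition~\ref{prop:formula} with $d=1$, it
remains to choose $l_n$. Note that $h_n$ and $K_n$ are known before $l_n$ is
chosen.

For $0<u<\infty$ take $l_n=\lceil2^{K_n/u}\rceil$. Then $\log m_n\sim K_n/u$ by
\eqref{eq:growth}, so $\uent_{N^t}(T)=u$. The choice $l_n=n$ gives
$\uent_{N^t}(T)=\infty$, and $l_n=2^{K_n^2}$ gives
$\uent_{N^t}(T)=\lent_{N^t}(T)=0$.

For $0<u\le1$ take $l_n=n\lceil h_n^{1/u-1}\rceil$. Then
$\log m_n\sim\frac1u\log h_n=o(K_n)$, and hence $\log h_{n+1}\sim K_n$. It
follows that $\log m_{n+1}\sim K_n/u$, so $\lent_{N^t}(T)=u$. \qed

\section{Slow entropy of rigid transformations}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:cyclic}, the transformations of Section~\ref{sec:cyclic} and
all their finite or countable Cartesian powers are rigid and weakly mixing.
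They act on nonatomic standard probability spaces, so each is isomorphic to a
Lebesgue measure preserving transformation of $[0,1]$. The examples just
constructed therefore settle the case of upper slow entropy.

Given $0\le u<\infty$, choose an integer $d>u$ and a transformation $T$ from
Section~\ref{sec:cyclic} with $\lent_{N^t}(T)=u/d$. Then
$\lent_{N^t}(T^{\times d})=u$ by Proposition~\ref{prop:formula}. For
$u=\infty$, take the countable power of such a $T$ with $\lent_{N^t}(T)=1$. It
has every $T^{\times d}$ as a factor, so its lower slow entropy is at least $d$
for every $d$.
\end{proof}

\end{document}
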